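# A short proof of gradient higher integrability for degenerate parabolic double phase equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Oh proved gradient higher integrability for degenerate parabolic double phase equations when $u$ is bounded and $q\le p+\alpha$, and when $u\in C(0,T;L^s)$ and $q\le p+s\alpha/(n+s)$. We give one short, self-contained proof of both results. It needs no separation into phases, no Sobolev or Gagliardo–Nirenberg inequality, no supremum-in-time energy estimate and no iteration lemma. The same proof covers spatially $\gamma$-Hölder solutions with $q\le p+\alpha/(1-\gamma)$. This removes the restriction $q<p+1$ from a recent theorem of Oh.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^n$ be bounded and open, $\Omega_T=\Omega\times(0,T)$, $2\le p<q<\infty$ and $0<\alpha\le1$. For $z=(x,t)$ and $z'=(x',t')$ put $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. The balls of this metric are the cylinders $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. We write $\langle f\rangle_U$ for the mean of $f$ over $U$.

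Let $a:\Omega_T\to[0,\infty)$ be bounded, with $|a(z)-a(z')|\le[a]_\alpha\,d(z,z')^\alpha$, and put $H(z,\ell)=\ell^p+a(z)\ell^q$ for $\ell\ge0$. Let $\mathcal A$ be a Carathéodory vector field such that, for some $0<\nu\le L$,
$$
\mathcal A(z,\xi)\cdot\xi\ge\nu H(z,|\xi|),\qquad |\mathcal A(z,\xi)|\le L\big(|\xi|^{p-1}+a(z)|\xi|^{q-1}\big).
$$
A *weak solution* is a function $u\in C(0,T;L^2(\Omega))\cap L^q(0,T;W^{1,q}(\Omega))$ that satisfies
$$
u_t-\operatorname{div}\mathcal A(z,Du)=0
$$
in the sense of distributions in $\Omega_T$. Throughout, we write
$$
F(z)=H(z,|Du(z)|),\qquad A(z)=\mathcal A(z,Du(z)).
$$

**Theorem A** (Kim–Oh [9, Theorems 1.2 and 1.3]). *Let $u$ be a weak solution, and assume one of the following:*

1. *$u\in L^\infty(\Omega_T)$ and $q\le p+\alpha$;*
2. *$u\in C(0,T;L^s(\Omega))$ for some $s\in[2,\infty)$, and $q\le p+\frac{s\alpha}{n+s}$.*

*Then there are $\varepsilon_0>0$ and $c>1$ such that*
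$$
\langle F^{1+\varepsilon}\rangle_{Q_r(z_0)}\le c\,\langle F\rangle_{Q_{2r}(z_0)}^{1+\varepsilon q/2}+c
$$
*whenever $Q_{2r}(z_0)\subset\Omega_T$ and $0<\varepsilon<\varepsilon_0$. The number $\varepsilon_0$ depends only on $n,p,q,\alpha,\nu,L,[a]_\alpha,\operatorname{diam}\Omega$, on the norm of $u$ in the stated space, and in case 2 on $s$. The constant $c$ depends also on $\|a\|_\infty$.*

We prove it in the following form, which has a single hypothesis.

**Theorem B.** *Put $\beta=\alpha/(q-p)$. Let $u$ be a weak solution such that, for a.e. $t$ and every ball $B_\rho\subset\Omega$,*
$$
\Big\langle\big|u(\cdot,t)-\langle u(\cdot,t)\rangle_{B_\rho}\big|^2\Big\rangle_{B_\rho}^{1/2}\le M\rho^{1-\beta}.\tag{M}
$$
*Then there are $\varepsilon_0\in(0,1]$ and $C$, depending only on $n,p,q,\alpha,\nu,L,[a]_\alpha,M$, such that*
$$
\langle F^{1+\varepsilon}\rangle_{Q_r(z_0)}\le C(1+\|a\|_\infty)^\varepsilon(1+E)^{\varepsilon q/2}E,\qquad E=\langle F\rangle_{Q_{2r}(z_0)},
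$$
*whenever $Q_{2r}(z_0)\subset\Omega_T$ and $0<\varepsilon<\varepsilon_0$.*

*Theorem B implies Theorem A.* In case 1 put $s=\infty$. In both cases the bound on $q$ says exactly that $\beta\ge1+n/s$. By Hölder's inequality, the left side of (M) is at most $|B_\rho|^{-1/s}\|u(\cdot,t)\|_{L^s(\Omega)}$. So (M) holds with
$$
M=|B_1|^{-1/s}(\operatorname{diam}\Omega)^{\beta-1-n/s}\,\|u\|_{L^\infty(0,T;L^s(\Omega))}.
$$
Finally, $(1+E)^{\varepsilon q/2}E\le2^{q/2}(1+E^{1+\varepsilon q/2})$. ∎

### 1.2. Previous work

Kinnunen and Lewis [11] proved higher integrability for parabolic systems of $p$-Laplace type. Kim, Kinnunen and Moring [7] treated the double phase problem for $q\le p+2\alpha/(n+2)$. Kim, Kinnunen and Särkiö [8] extended that result to the natural energy class by Lipschitz truncation.

Theorem A is due to Kim and Oh [9]. Chlebicka, Garain and Kim [2] independently reached $q\le p+\alpha$ for bounded solutions of systems with a right-hand side. Oh [12] treated $u\in C^{\gamma,\gamma/2}$ with $q\le p+\alpha/(1-\gamma)$ and $q<p+1$. Further extensions are in [10, 13]. The proofs in [2, 7, 9, 10, 12, 13] all separate two phases.

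Hästö and Ok [6] gave a simpler proof with a single family of cylinders, valid for generalized Orlicz growth. In the present setting it gives the range $q\le p+2\alpha/(n+2)$, and they mention bounded solutions as a future extension. Their proof passes through Sobolev–Poincaré and reverse Hölder inequalities.

### 1.3. What is new

The proof in [9] uses twenty lemmas and takes several steps from [7]. Ours consists of two lemmas, one proposition and a covering argument. Beyond elementary facts about integrals and mollifiers, it quotes only Poincaré's inequality in $W^{1,1}$ of a ball and Lebesgue's differentiation theorem.

The main idea is to split $u=(u-u_h)+u_h$ on a stopping cylinder of radius $\rho$. Here $u_h$ is a spatial mollification at a small scale $h=\delta\rho$. Jensen's inequality controls $u-u_h$, so the energy inequality forces $u_h$ to oscillate. We bound this oscillation from above in two ways:

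- by (M), which shows that $H$ is essentially independent of $z$ on the cylinder, at the relevant gradient size;
- by the equation, which shows that $F$ is comparable to its mean on a fixed portion of the cylinder.

| Step | In [9] | Here |
|---|---|---|
| Geometry | Two families of cylinders, three stopping cases, four covering cases | One family |
| Terms containing $u$ | Supremum estimates, parabolic Poincaré inequalities, Gagliardo–Nirenberg | Mollification and Jensen's inequality |
| Dependence on $s$ | Separate arguments for $s\le4$, $4<s<\infty$, $s=\infty$ | None |
| Local estimates | Two lemmas on the radius and a reverse Hölder inequality in each phase | One inequality, used twice |
| Conclusion | The Fubini argument of [7] | A geometric series |

Several ingredients are borrowed. The stopping time is that of [11], and using one family of cylinders follows [6]. The time-dependent weighted mean is due to Giaquinta and Struwe [5]. Freezing $a$ at its minimum under a mollifier is the usual way to exclude the Lavrentiev phenomenon [1, 4]. The splitting of $u$ is a quantitative form of the Aubin–Lions argument [14]. Deriving higher integrability from a density estimate is familiar from $A_\infty$ weights [3], and the last step is Widman's hole filling [15], applied to level sets.

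We do not treat right-hand sides, the range $p<2$, or general Orlicz growth.

## 2. Two lemmas

From now on $u$ is as in Theorem B. The *data* are $n,p,q,\alpha,\nu,L,[a]_\alpha,M$. Constants $C\ge1$ depend only on the data and may change from line to line. Constants $C_\delta$ may also depend on a parameter $\delta$.

For $k,\ell\ge0$ we have
$$
\min\{k^p,k^q\}H(z,\ell)\le H(z,k\ell)\le\max\{k^p,k^q\}H(z,\ell),\tag{1}
$$
$$
|A|\,|Du|\le LF,\qquad |A|\,\ell\le L\big(F+H(z,\ell)\big).\tag{2}
$$
For the last inequality, consider $\ell\le|Du|$ and $\ell>|Du|$ separately. Since $\beta(q-p)=\alpha$, the Hölder continuity of $a$ gives
$$
H(z,\ell)\le\big(1+[a]_\alpha N^{\alpha+q-p}\big)H(z',\ell)\qquad\text{if } d(z,z')\le N\rho\text{ and }\ell\le N\rho^{-\beta}.\tag{3}
$$

Let $\psi\in C_c^\infty(\Omega)$. Testing the equation with products $\psi(x)\chi(t)$ shows that $t\mapsto\int u\psi\,dx$ is absolutely continuous, with
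$$
\frac{d}{dt}\int_\Omega u\psi\,dx=-\int_\Omega A\cdot D\psi\,dx.\tag{4}
$$

Fix $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$. We mollify in space only:
$$
f_\sigma(x,t)=\int f(x+\sigma y,t)\phi(y)\,dy.
$$

**Lemma 1.** *If $B_{3\rho}\subset\Omega$ and $0<h\le\rho$, then for a.e. $t$,*
$$
\int_{B_{2\rho}}H\Big(z,\frac{|u-u_h|}{h}\Big)dx\le C\int_{B_{3\rho}}F\,dx.
$$

*Proof.* Let $z=(x,t)$ with $x\in B_{2\rho}$, and let $0<\sigma\le h$. With $\bar u=\langle u(\cdot,t)\rangle_{B_\sigma(x)}$, integration by parts gives
$$
\partial_\sigma u_\sigma(z)=\int Du(x+\sigma y,t)\cdot y\,\phi(y)\,dy=-\frac1\sigma\int\big(u(x+\sigma y,t)-\bar u\big)\operatorname{div}\big(y\phi(y)\big)\,dy.
$$
By these two formulas and (M), the number $\ell=|\partial_\sigma u_\sigma(z)|$ satisfies
$$
\ell\le|Du|_\sigma(z)\qquad\text{and}\qquad\ell\le C\sigma^{-\beta}.\tag{5}
$$
Let $z'$ minimize $a$ on $\overline{B_\sigma(x)}\times\{t\}$. By (5), (3) and Jensen's inequality,
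$$
H(z,\ell)\le CH(z',\ell)\le C\int H\big(z',|Du(x+\sigma y,t)|\big)\phi(y)\,dy\le CF_\sigma(z).\tag{6}
$$
For a.e. $x$ we have $u_\sigma(z)\to u(z)$ as $\sigma\to0$, and hence $|u-u_h|\le\int_0^h|\partial_\sigma u_\sigma|\,d\sigma$. Jensen's inequality and (6) give
$$
H\Big(z,\frac{|u-u_h|}{h}\Big)\le\frac Ch\int_0^hF_\sigma(z)\,d\sigma.
$$
Integrate in $x$ and use $\int_{B_{2\rho}}F_\sigma\,dx\le\int_{B_{3\rho}}F\,dx$. ∎

**Lemma 2** (energy inequality). *Let $\zeta(x,t)=\eta(x)\chi(t)$, where $\eta\in C_c^\infty(\Omega)$ and $\chi\in C_c^\infty(0,T)$ are nonnegative and $\eta\not\equiv0$. Put*
$$
m(t)=\frac{\int u(x,t)\eta(x)\,dx}{\int\eta\,dx},\qquad v=u-m.
$$
*Then*
$$
\nu\int F\zeta\,dz\le\int|A|\,|v|\,|D\zeta|\,dz+\frac12\int v^2|\zeta_t|\,dz.
$$

*Proof.* Let $\sigma$ be small. By (4), $u_\sigma$ is absolutely continuous in $t$ and $\partial_tu_\sigma=\operatorname{div}A_\sigma$ near the support of $\zeta$. Define $v^\sigma$ from $u_\sigma$ as $v$ was defined from $u$, multiply the equation by $v^\sigma\zeta$, and integrate.

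The difference $u_\sigma-v^\sigma$ depends only on $t$, and $\int v^\sigma\eta\,dx=0$ for every $t$. So we may replace $\partial_tu_\sigma$ by $\partial_tv^\sigma$. Integration by parts gives
$$
\int\big(\zeta\,A_\sigma\cdot Du_\sigma+v^\sigma A_\sigma\cdot D\zeta\big)\,dz=\frac12\int(v^\sigma)^2\zeta_t\,dz.\tag{7}
$$
Since $u,Du\in L^q$ and $A\in L^{q/(q-1)}$, we may let $\sigma\to0$. The claim follows from $A\cdot Du\ge\nu F$. ∎

## 3. The estimate on one cylinder

Fix a level $\Lambda\ge1$. For $w=(x_w,t_w)\in\Omega_T$ define $\lambda_w>0$ by $H(w,\lambda_w)=\Lambda$, and put
$$
P_\rho(w)=B_\rho(x_w)\times I_\rho(w),\qquad I_\rho(w)=\{t:|t-t_w|<\lambda_w^2\rho^2/\Lambda\}.
$$
Since $\lambda_w^2\le\Lambda^{2/p}\le\Lambda$, we have $P_\rho(w)\subset Q_\rho(w)$.

**Proposition 3.** *There are $C,K>1$, depending only on the data, with the following property. Suppose that $Q_{3\rho}(w)\subset\Omega_T$ and*
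$$
\langle F\rangle_{P_{3\rho}(w)}\le\Lambda=\langle F\rangle_{P_\rho(w)}.\tag{8}
$$
*Then*
$$
\text{(a)}\quad\lambda_w\le C\rho^{-\beta},\qquad\qquad\text{(b)}\quad\Lambda\,|P_\rho(w)|\le C\int_{P_{3\rho}(w)\cap\{\Lambda/K<F\le K\Lambda\}}F\,dz.
$$

*Proof.* We write $\lambda=\lambda_w$ and omit the centres of balls, intervals and cylinders. Choose $\eta\in C_c^\infty(B_{2\rho})$ and $\chi\in C_c^\infty(I_{2\rho})$ with values in $[0,1]$, equal to $1$ on $B_\rho$ and $I_\rho$ respectively, such that
$$
|D\eta|\le2/\rho,\qquad|\chi'|\le\Lambda/(\lambda\rho)^2.
$$
Let $m$ and $v$ be as in Lemma 2. For $\delta\in(0,1]$ put $h=\delta\rho$ and
$$
X=\frac1\Lambda\Big\langle H\Big(z,\frac{|v|}h\Big)\Big\rangle_{P_{2\rho}},\qquad Y=\frac{\langle v^2\rangle_{P_{2\rho}}}{(\lambda\rho)^2},\qquad b=\frac{u_h-m}h,\qquad\omega=\sup_{P_{2\rho}}|b|.
$$

**Step 1: the basic inequality.** By (2), $|A||v|/\rho\le L\delta\big(F+H(z,|v|/h)\big)$. Hence Lemma 2 and (8) give
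$$
1\le C(\delta+\delta X+Y).\tag{9}
$$
On $P_{2\rho}$ we have $|v|/h\le|u-u_h|/h+\omega$. So (1), Lemma 1 and (8) give
$$
X\le C+\frac C\Lambda\sup_{z\in P_{2\rho}}H(z,\omega).\tag{10}
$$
The constants in (9) and (10) do not depend on $\delta$.

**Step 2: two bounds for $\omega$.** Fix $x\in B_{2\rho}$. Then $b(x,t)=h^{-1}\int u(y,t)\psi(y)\,dy$, where
$$
\psi(y)=h^{-n}\phi\Big(\frac{y-x}h\Big)-\frac{\eta(y)}{\int\eta}.
$$
Here $\psi\in C_c^\infty(B_{3\rho})$, $\int\psi=0$ and $|\psi|+\rho|D\psi|\le C_\delta\rho^{-n}$. Using $\int\psi=0$ and (4), respectively, we get for a.e. $t$
$$
|b(x,t)|\le\frac{C_\delta}\rho\Big\langle\big|u(\cdot,t)-\langle u(\cdot,t)\rangle_{B_{3\rho}}\big|\Big\rangle_{B_{3\rho}},\qquad|\partial_tb(x,t)|\le\frac{C_\delta}{\rho^2}\big\langle|A(\cdot,t)|\big\rangle_{B_{3\rho}}.
$$
Since $b$ is continuous, the first inequality and (M) give
$$
\omega\le C_\delta\,\rho^{-\beta}.\tag{11}
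$$
By Poincaré's inequality, the first inequality also gives $|b(x,t)|\le C_\delta\langle|Du(\cdot,t)|\rangle_{B_{3\rho}}$. Now apply $\sup_I|b|\le\langle|b|\rangle_I+\int_I|\partial_tb|\,dt$ on the interval $I=I_{3\rho}$, which has length $18\lambda^2\rho^2/\Lambda$. This yields
$$
\frac\omega\lambda\le C_\delta\Big\langle\frac{|Du|}\lambda+\frac{\lambda|A|}\Lambda\Big\rangle_{P_{3\rho}}.\tag{12}
$$

**Step 3: proof of (a).** Put $\mu=\rho^{-\beta}/\lambda$. We need a lower bound for $\mu$, so we may assume $\mu\le1$. For $z\in P_{2\rho}$, (11), (1) and (3) give
$$
H(z,\omega)\le C_\delta H(w,\rho^{-\beta})=C_\delta H(w,\mu\lambda)\le C_\delta\,\mu^2\Lambda.
$$
Thus $X\le C+C_\delta\mu^2$ by (10). At each time we have $|m-\langle u\rangle_{B_{2\rho}}|\le2^n\langle|u-\langle u\rangle_{B_{2\rho}}|\rangle_{B_{2\rho}}$, so (M) gives $Y\le C\mu^2$. Now (9) becomes
$$
1\le C\delta+C_\delta\,\mu^2.
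$$
Taking $\delta=1/(2C)$ proves (a).

**Step 4: proof of (b).** Statement (a) does not involve $\delta$, so we may choose $\delta$ afresh. By (a) and (3), $C^{-1}\Lambda\le H(z,\lambda)\le C\Lambda$ on $P_{3\rho}$. With (1), this gives
$$
C^{-1}\min\{k^p,k^q\}\le\frac{H(z,k\lambda)}\Lambda\le C\max\{k^p,k^q\}\qquad(z\in P_{3\rho},\ k\ge0).\tag{13}
$$
In particular $k^2\le1+CH(z,k\lambda)/\Lambda$. Taking $k=|v|/(h\lambda)$ and averaging, we find $Y\le\delta^2(1+CX)$. So (9) becomes
$$
1\le C\delta(1+X).
$$
If $\omega\le\lambda$, then $X\le C$ by (10) and (13), and hence $1\le C\delta$. Fix $\delta$, depending only on the data, so small that this fails. Then $\omega>\lambda$, so the right side of (12) is at least $1$.

Put $f=F/\Lambda$ and $g=|Du|/\lambda$. By (13) with $k=g$,
$$
C^{-1}\min\{f^{1/p},f^{1/q}\}\le g\le C\max\{f^{1/p},f^{1/q}\}\qquad\text{on }P_{3\rho}.
$$
Where $g=0$ we have $A=0$. Elsewhere (2) gives
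$$
\lambda|A|/\Lambda\le Lf/g\le C\max\{f^{1-1/p},f^{1-1/q}\}.
$$
All four exponents lie in $[1/q,1-1/q]$. Therefore (12) yields
$$
1\le C_1\big\langle f^{1/q}+f^{1-1/q}\big\rangle_{P_{3\rho}},
$$
where $C_1\ge1$ depends only on the data. For any $K>1$,
$$
f^{1/q}+f^{1-1/q}\le2K^{-1/q}(1+f)+2Kf\,\mathbf 1_{\{1/K<f\le K\}},
$$
as one checks on each of the sets $\{f\le1/K\}$, $\{1/K<f\le K\}$ and $\{f>K\}$. Since $\langle f\rangle_{P_{3\rho}}\le1$ by (8),
$$
1\le4C_1K^{-1/q}+2C_1K\big\langle f\,\mathbf 1_{\{1/K<f\le K\}}\big\rangle_{P_{3\rho}}.
$$
Taking $K=(8C_1)^q$ proves (b). ∎

## 4. Proof of Theorem B

Increasing $K$ preserves (b), so we assume $K\ge12^{q(n+2)/2}$. For $j=0,1,2,\dots$ put
$$
\Lambda_j=K^{2j}(1+\|a\|_\infty)(1+E)^{q/2},\qquad r_j=(1+2^{-j})r,\qquad S_j=Q_{r_j}(z_0)\cap\{F>\Lambda_j\}.
$$
The sets $S_j$ decrease. We claim that
$$
\int_{S_{j+1}}F\,dz\le C_2\int_{S_j\setminus S_{j+1}}F\,dz,\tag{14}
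$$
with $C_2$ depending only on the data. To prove this, fix $j$ and use the cylinders of Section 3 at the level $\Lambda=K\Lambda_j$. Let $\widetilde F$ equal $F$ on $Q_{2r}(z_0)$ and $0$ elsewhere in $\mathbb R^{n+1}$.

**Stopping.** Let $w\in S_{j+1}$ be a Lebesgue point of $\widetilde F$ with respect to the cylinders $Q_\rho(w)$. Almost every point of $S_{j+1}$ is such a point. Since $\Lambda\ge H(w,1)$, we have $\lambda_w\ge1$. Hence $\Lambda\le(1+\|a\|_\infty)\lambda_w^q$, which gives
$$
\lambda_w^2\ge12^{(2j+1)(n+2)}(1+E).
$$
Because $|P_\rho(w)|=(\lambda_w^2/\Lambda)|Q_\rho(w)|$, it follows that
$$
\langle\widetilde F\rangle_{P_\rho(w)}\le\frac{\Lambda E}{\lambda_w^2}\Big(\frac{2r}\rho\Big)^{n+2}<\Lambda\qquad\text{for }\rho\ge2r\cdot12^{-2j-1}.
$$
This mean is continuous in $\rho$. It tends to $F(w)>\Lambda$ as $\rho\to0$, because $P_\rho(w)$ fills a fixed fraction of $Q_\rho(w)$. So there is a largest radius $\rho_w$ at which it equals $\Lambda$, and
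$$
\langle\widetilde F\rangle_{P_\rho(w)}\le\Lambda\qquad\text{for all }\rho\ge\rho_w.\tag{15}
$$
Moreover $3\rho_w\le6r\cdot12^{-2j-1}\le r_j-r_{j+1}$, so $Q_{3\rho_w}(w)\subset Q_{r_j}(z_0)$. Thus Proposition 3 applies with $\rho=\rho_w$. Since $\Lambda/K=\Lambda_j$ and $K\Lambda=\Lambda_{j+1}$, part (b) gives
$$
\Lambda|P_{\rho_w}(w)|\le C\int_{P_{3\rho_w}(w)\cap(S_j\setminus S_{j+1})}F\,dz.\tag{16}
$$

**Covering.** We make Vitali's selection among the cylinders $P_{3\rho_w}(w)$. For $l=0,1,\dots$ in turn, choose a maximal disjoint family among those that have $2^{-l-1}r<\rho_w\le2^{-l}r$ and miss all cylinders already chosen. This gives countably many disjoint cylinders $P_{3\rho_i}(w_i)$, where $\rho_i=\rho_{w_i}$. Every $P_{3\rho_w}(w)$ meets one of them for which $\rho_w\le2\rho_i$.

For such a pair, $d(w,w_i)\le9\rho_i$. By (a) at $w_i$, (3) and (1),
$$
H(w,\lambda_w)=H(w_i,\lambda_{w_i})\le CH(w,\lambda_{w_i})\le H(w,C\lambda_{w_i}).
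$$
Thus $\lambda_w\le C\lambda_{w_i}$, and
$$
|t_w-t_{w_i}|\le9\big(\lambda_w^2\rho_w^2+\lambda_{w_i}^2\rho_i^2\big)/\Lambda\le C\lambda_{w_i}^2\rho_i^2/\Lambda.
$$
Hence $w\in P_{\kappa\rho_i}(w_i)$ for some $\kappa\ge10$ depending only on the data. The cylinders $P_{\kappa\rho_i}(w_i)$ therefore cover almost all of $S_{j+1}$. By (15), (16) and disjointness,
$$
\int_{S_{j+1}}F\,dz\le\sum_i\int_{P_{\kappa\rho_i}(w_i)}\widetilde F\,dz\le\kappa^{n+2}\sum_i\Lambda|P_{\rho_i}(w_i)|\le C_2\int_{S_j\setminus S_{j+1}}F\,dz.
$$
This proves (14).

**Summing.** Add $C_2\int_{S_{j+1}}F\,dz$ to both sides of (14). With $\theta=C_2/(1+C_2)<1$, we get $\int_{S_{j+1}}F\,dz\le\theta\int_{S_j}F\,dz$. Hence
$$
\int_{S_j}F\,dz\le\theta^j\int_{Q_{2r}(z_0)}F\,dz.
$$
Choose $\varepsilon_0\in(0,1]$ with $K^{2\varepsilon_0}\theta<1$, and let $0<\varepsilon<\varepsilon_0$. Splitting $Q_r(z_0)$ into the sets $\{F\le\Lambda_0\}$ and $\{\Lambda_j<F\le\Lambda_{j+1}\}$, we obtain
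$$
\int_{Q_r(z_0)}F^{1+\varepsilon}\,dz\le\Big(\Lambda_0^\varepsilon+\sum_{j\ge0}\Lambda_{j+1}^\varepsilon\theta^j\Big)\int_{Q_{2r}(z_0)}F\,dz\le C\Lambda_0^\varepsilon\int_{Q_{2r}(z_0)}F\,dz.
$$
Dividing by $|Q_r(z_0)|$ proves Theorem B, and with it Theorem A. ∎

## 5. Two further consequences

This section is not needed for Theorem A.

**Corollary 4.** *Let $0<\gamma<1$ and $q\le p+\alpha/(1-\gamma)$. Let $u$ be a weak solution with $|u(x,t)-u(y,t)|\le M_0|x-y|^\gamma$ for all $x,y\in\Omega$ and a.e. $t$. Then the conclusion of Theorem B holds.*

*Proof.* Here $\beta\ge1-\gamma$, so (M) holds with $M=2M_0(\operatorname{diam}\Omega)^{\beta-1+\gamma}$. ∎

Oh [12] proved this higher integrability assuming in addition that $u$ is $\gamma/2$-Hölder in time and that $q<p+1$. Whether the last restriction can be removed was left open in [12, Remark 1.4]. Corollary 4 shows that both assumptions can be dropped.

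It is remarked in [9] that Lipschitz truncation allows one to work in the natural energy class. In our approach no truncation is needed.

**Proposition 5.** *Theorems A and B and Corollary 4 remain true if, in the definition of a weak solution, the condition $u\in L^q(0,T;W^{1,q}(\Omega))$ is replaced by $u\in L^1(0,T;W^{1,1}(\Omega))$ and $F\in L^1(\Omega_T)$.*

*Proof.* The stronger assumption was used only to let $\sigma\to0$ in the two terms on the left of (7).

For the first term, put $\ell=|Du_\sigma(z)|$. The same integration by parts as in Lemma 1 shows that $\ell$ satisfies (5), and hence (6). By (2), (3) and (6),
$$
|A_\sigma(z)|\,\ell\le LF_\sigma(z)+L\int H\big((x+\sigma y,t),\ell\big)\phi(y)\,dy\le CF_\sigma(z).
$$
Now $F_\sigma\to F$ in $L^1_{\rm loc}$ and $A_\sigma\cdot Du_\sigma\to A\cdot Du$ a.e. So the first term converges by the generalized dominated convergence theorem.

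For the second term, note that $A\in L^{q/(q-1)}$ because $a$ is bounded and $F\in L^1$. It therefore suffices to show that $u\in L^q_{\rm loc}(\Omega_T)$. By (5) and Jensen's inequality, $|\partial_\sigma u_\sigma|^q\le C\sigma^{-\alpha}F_\sigma$. For compact $U\subset\Omega_T$ and small $h$, Minkowski's inequality gives
$$
\|u-u_h\|_{L^q(U)}\le C\|F\|_{L^1(\Omega_T)}^{1/q}\int_0^h\sigma^{-\alpha/q}\,d\sigma<\infty.
$$
Since $u_h$ is bounded on $U$, we conclude that $u\in L^q(U)$. ∎
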